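\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title[TWISTED GRADED HECKE ALGEBRAS BY COUNTING]
{TWISTED GRADED HECKE ALGEBRAS\\ BY COUNTING RELATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Witherspoon's classification of
twisted graded Hecke algebras, and of her description of them as
deformations of a crossed product. The Poincar\'e--Birkhoff--Witt property
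is obtained by counting: the defining ideal has a spanning set with one
element for each unordered monomial.
\end{abstract}

\maketitle

\section{Introduction}

The graded Hecke algebras of Drinfel'd \cite{drinfeld} are built from a
finite group $G\subset GL(V)$ by letting commutators of vectors take values
in the group algebra, subject to the requirement that ordered monomials
remain a basis. This requirement is the Poincar\'e--Birkhoff--Witt (PBW)
property. The possible commutators were determined by Etingof and Ginzburg
\cite{EG} for symplectic groups and by Ram and Shepler \cite{RS} in general.
Versions twisted by a two-cocycle $\alpha$ were introduced by Chmutova
\cite{chmutova} in the symplectic case and by Witherspoon \cite{W} for all
$G$. Witherspoon classified the twisted algebras
\cite[Thm.\ 2.10, Cor.\ 2.13]{W} and identified them with certain
deformations of $S(V)\#_{\alpha}G$ \cite[Thm.\ 3.2]{W}.

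The difficult step is to show that two evidently necessary conditions,
equivariance and a Jacobi identity, imply the PBW property. The proofs known
to us, with or without a cocycle, are of three kinds. One may prove that
rewriting leads to a unique normal form \cite{RS,W}, most systematically by
Bergman's Diamond Lemma or by Gr\"obner bases \cite{bergman,LS,SW1}. One may
apply the deformation theory of Koszul rings \cite{BG,EG}. Or one may build
the regular representation recursively, as Griffeth does
\cite[Thm.\ 2.1]{griffeth}; the work is then in verifying the relations, a
lengthy calculation that is omitted there. (See \cite{SW2} for a survey.)

In this note we replace all of these by a count (Lemma \ref{lem:pbw}). With
the deformation parameter $t$ in degree two, the defining ideal $I$ is
homogeneous. Modulo $VI+tI$, the letters to the right of a defining relation
commute, and a single use of the Jacobi identity moves the least letter into
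the relation. This gives a spanning set of $I$ indexed by the unordered
monomials, so $I$ is too small to contain a dependence among the ordered
ones. There is no confluence theorem or homological algebra, and no
representation to construct. The classification (Theorem \ref{thm:main},
Corollary \ref{cor:dim}) then follows by linear algebra, without any
computation with the cocycle identity.

Bounding an algebra from below by means of such a quotient of its ideal of
relations is the idea behind the Golod--Shafarevich inequality \cite{GS}, in
the form explained by Anick and Dicks \cite[\S2]{AD}. That PBW theorems are
governed by relations among relations is also known: see Higgins
\cite{higgins}, and, for homological arguments using a central homogenizing
variable, Cassidy and Shelton \cite{CS} and Ardizzoni, Saracco, and
\c{S}tefan \cite{ASS}. Our contribution is the direct count, which we have
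not seen elsewhere.

Section 3 treats deformations (Theorem \ref{thm:def}). The argument there is
Witherspoon's, shortened by the use of the same grading. No result from the
papers cited above is used in any of our proofs.

All vector spaces and tensor products are over $\C$.

\section{Twisted graded Hecke algebras}

Let $V$ be a vector space with basis $x_1,\ldots,x_n$, let $G\subset GL(V)$
be a finite group, and let $\alpha:G\times G\to\C^{\times}$ be a two-cocycle,
normalized by $\alpha(1,g)=\alpha(g,1)=1$. The twisted group algebra
$\C^{\alpha}G$ has a basis of units $\overline g$ $(g\in G)$, with
$\overline g\,\overline h=\alpha(g,h)\overline{gh}$. If $S$ is the tensor
algebra $T(V)$ or the symmetric algebra $S(V)$, the {\em crossed product}
$S\#_{\alpha}G$ is the algebra $S\ot\C^{\alpha}G$ in which both factors are
subalgebras and $\overline g\,s=(g\cdot s)\overline g$. Put
$$
  F=(T(V)\#_{\alpha}G)[t],\qquad R=S(V)\#_{\alpha}G,
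$$
where $t$ is a central indeterminate. Grade $F$, $R$, and $R[t]$ by
$$
  \deg\overline g=0,\qquad \deg x_i=1,\qquad \deg t=2 .
$$
All homogeneous components are finite dimensional. The {\em monomials}
$t^pX\overline g$, with $X$ a possibly empty word in $x_1,\ldots,x_n$, form
a basis of $F$. Call the word $X=x_{i_1}\cdots x_{i_l}$, and the monomial
$t^pX\overline g$, {\em ordered} if $i_1\leq\cdots\leq i_l$, and
{\em unordered} otherwise.

Given skew-symmetric bilinear forms $a_g$ $(g\in G)$ on $V$, write
$$
  \kappa(u,v)=\sum_{g\in G}a_g(u,v)\overline g,\qquad
  r(u,v)=uv-vu-t\kappa(u,v)\qquad(u,v\in V).
$$
Let $I$ be the two-sided ideal of $F$ generated by all $r(u,v)$, and let
$A=A_{\kappa}=F/I$. Each $r(u,v)$ is homogeneous of degree two, so $I$ and
$A$ are graded. Moreover $A/tA=R$. Thus the ordered monomials span $A$
modulo $tA$, and by induction on degree they span $A$. In particular,
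\begin{equation}\label{eqn:upper}
  \dim A_m\leq\dim R[t]_m\qquad\text{for all } m .
\end{equation}
The algebra $A$ is a {\em twisted graded Hecke algebra} if the ordered
monomials are a basis, that is, if equality holds in (\ref{eqn:upper}) for
all $m$. This agrees with the definition in \cite{W}: by the same induction,
any graded linear section $S(V)\to T(V)$ induces a surjection $R[t]\to A$,
which is bijective exactly when these dimensions are equal.

We write $\cyc$ for a sum over the three cyclic permutations of $u,v,w$.

\begin{lem}\label{lem:pbw}
The algebra $A_{\kappa}$ is a twisted graded Hecke algebra if and only if
the identities
\begin{gather}
  \overline h\,\kappa(u,v)\,\overline h^{\,-1}=\kappa(h\cdot u,h\cdot v),
  \label{eqn:inv}\\
  \cyc\,[\kappa(u,v),w]=0 \label{eqn:jac}
\end{gather}
hold in $F$ for all $h\in G$ and $u,v,w\in V$.
\end{lem}

\begin{proof}
The definition of $r$ and the Jacobi identity for commutators in $F$ give
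\begin{align}
  \overline h\,r(u,v)\,\overline h^{\,-1}-r(h\cdot u,h\cdot v)
   &=-t\bigl(\overline h\,\kappa(u,v)\,\overline h^{\,-1}
      -\kappa(h\cdot u,h\cdot v)\bigr),\label{eqn:r1}\\
  \cyc\,[r(u,v),w]&=-t\cyc\,[\kappa(u,v),w].\label{eqn:r2}
\end{align}
The left sides lie in $I$, and the right sides are combinations of the
ordered monomials $t\overline g$ and $tx_i\overline g$. Hence
(\ref{eqn:inv}) and (\ref{eqn:jac}) are necessary.

Now assume that they hold, so that the left sides of (\ref{eqn:r1}) and
(\ref{eqn:r2}) are zero. Consider the right $F$-module
$$
  M=I/(VI+tI).
$$
It is annihilated by $t$. It is also annihilated by $I$, because
$I\subset VF+tF$ implies $I^2\subset VI+tI$. So $M$ is a right module over
$F/(I+tF)=R$. It is generated by the classes of the $r(u,v)$: a monomial of
positive degree standing to the left of $r(u,v)$ gives zero in $M$, and a
factor $\overline h$ may be moved to the right by (\ref{eqn:r1}). Writing
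$r_{ji}=r(x_j,x_i)$, we conclude that $M$ is spanned by the elements
$r_{ji}Y\overline g$ with $j>i$, where the letters of the word $Y$ may be
permuted at will.

Suppose that the least letter of $Y$ is $x_k$ and that $k<i$. Move it to the
front of $Y$ and apply (\ref{eqn:r2}), which in $M$ reads
\begin{equation}\label{eqn:swap}
  r_{ji}\,x_k=r_{jk}\,x_i-r_{ik}\,x_j .
\end{equation}
In each of the two resulting terms, the second index of $r$ is the least
index present. Hence $M$ is spanned by those $r_{ji}Y\overline g$ for which
$j>i$ and $x_iY$ is ordered. In other words, these elements span $I$ modulo
$VI+tI$. By induction on degree, $I$ is spanned by the elements
$$
  t^pX\,r_{ji}\,Y\overline g\qquad
  (p\geq0,\ \ X\text{ any word},\ \ j>i,\ \ x_iY\text{ ordered},\ \ g\in G).
$$

Under the same conditions, $t^pX\,x_jx_i\,Y\overline g$ runs exactly once
through the unordered monomials, since $x_jx_i$ must be the last pair of
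adjacent letters that is out of order. As $r_{ji}$ and $x_jx_i$ have the
same degree, $\dim I_m$ is at most the number of unordered monomials of
degree $m$. Therefore $\dim A_m=\dim F_m-\dim I_m$ is at least the number of
ordered ones, and equality holds in (\ref{eqn:upper}).
\end{proof}

Since $[\overline g,w]=(g\cdot w-w)\overline g$, condition (\ref{eqn:jac})
says that for each $g\in G$,
\begin{equation}\label{eqn:jacg}
  \cyc a_g(u,v)(g\cdot w-w)=0\qquad\text{for all } u,v,w\in V.
\end{equation}
This is vacuous for $g=1$. The next lemma solves it for $g\neq1$; compare
\cite[Lemma 1.8]{RS} and \cite[Lemma 2.8]{W}. Let $V^g$ be the fixed space
of $g$.

\begin{lem}\label{lem:forms}
Let $g\neq1$, and let $a_g$ be a nonzero $g$-invariant skew-symmetric form
on $V$. Then {\rm(\ref{eqn:jacg})} holds if and only if $\ker a_g=V^g$ and
$\codim V^g=2$.
\end{lem}

\begin{proof}
Let $c=\codim V^g\geq1$. Choose a basis $\xi_1,\ldots,\xi_n$ of $V^*$ with
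$\xi_i\circ g=\lambda_i\xi_i$, where $\lambda_i\neq1$ exactly when $i\leq c$.
The value of $\xi_i$ on the left side of (\ref{eqn:jacg}) is
$(\lambda_i-1)(a_g\wedge\xi_i)(u,v,w)$. So (\ref{eqn:jacg}) means that
$a_g\wedge\xi_i=0$ for all $i\leq c$, that is, every term
$\xi_p\wedge\xi_q$ occurring in $a_g$ contains all of $\xi_1,\ldots,\xi_c$.
This is impossible if $c>2$. It is also impossible if $c=1$, since composing
with $g$ would then multiply $a_g$ by $\lambda_1\neq1$. If $c=2$, it says
that $a_g$ is a multiple of $\xi_1\wedge\xi_2$, or equivalently that
$\ker a_g=V^g$.
\end{proof}

For $h$ in the centralizer $C(g)$, let $h^{\perp}$ be the map induced by $h$
on $V/V^g$. It may be identified with the restriction of $h$ to the
orthogonal complement of $V^g$ for a $G$-invariant Hermitian inner product.

\begin{thm}[{\cite[Thm.\ 2.10]{W}}]\label{thm:main}
Let $g\in G$, $g\neq1$, and let $a$ be a nonzero skew-symmetric form on $V$.
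A twisted graded Hecke algebra with $a_g=a$ exists if and only if
$\ker a=V^g$, $\codim V^g=2$, and
\begin{equation}\label{eqn:det}
  \det(h^{\perp})=\alpha(h,g)\,\alpha(g,h)^{-1}
  \qquad\text{for all } h\in C(g).
\end{equation}
\end{thm}

As in \cite[\S3]{SW1}, we read (\ref{eqn:inv}) as invariance of $\kappa$
under a group action.

\begin{proof}
Let $\mathcal P$ be the set of all $\kappa$ for which $A_{\kappa}$ is a
twisted graded Hecke algebra. Scalars cancel under conjugation, so
$$
  (h\cdot\kappa)(u,v)=
  \overline h\,\kappa(h^{-1}\cdot u,h^{-1}\cdot v)\,\overline h^{\,-1}
$$
defines a linear action of $G$ on $\Wedge^2V^*\ot\C^{\alpha}G$, whose
invariants are the solutions of (\ref{eqn:inv}). If $\kappa$ is invariant,
then each $a_g$ is $g$-invariant, as one sees from the coefficient of
$\overline g$ in $g\cdot\kappa=\kappa$.

Let $\Sigma=\{g\in G\mid\codim V^g=2\}$. For $g\in\Sigma$, let $L_g$ be the
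line $\Wedge^2(V/V^g)^*\ot\overline g$ in $\Wedge^2V^*\ot\C^{\alpha}G$.
Then $h\cdot L_g=L_{hgh^{-1}}$, and Lemmas \ref{lem:pbw} and \ref{lem:forms}
show that
$$
  \mathcal P=\Bigl((\Wedge^2V^*\ot\overline 1)\oplus
  \bigoplus_{g\in\Sigma}L_g\Bigr)^G .
$$
Let $\Sigma_0$ be any set of representatives of the conjugacy classes in
$\Sigma$. Taking the components at $1$ and at the elements of $\Sigma_0$
gives an isomorphism
\begin{equation}\label{eqn:P}
  \mathcal P\ \cong\ (\Wedge^2V^*)^G\oplus\bigoplus_{g\in\Sigma_0}L_g^{C(g)},
\end{equation}
whose inverse sends $\ell\in L_g^{C(g)}$ to $\sum_{h\in G/C(g)}h\cdot\ell$.
Thus $a$ occurs as $a_g$ exactly when $g\in\Sigma$ and
$a\ot\overline g\in L_g^{C(g)}$. For $h\in C(g)$ we have
$\overline h\,\overline g\,\overline h^{\,-1}
=\alpha(h,g)\alpha(g,h)^{-1}\overline g$, so $h$ acts on $L_g$ by the scalar
$$
  \det(h^{\perp})^{-1}\,\alpha(h,g)\,\alpha(g,h)^{-1}.
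$$
Hence $L_g^{C(g)}$ is $L_g$ if (\ref{eqn:det}) holds, and is zero otherwise.
\end{proof}

\begin{cor}[{\cite[Cor.\ 2.13]{W}}]\label{cor:dim}
The families $(a_g)_{g\in G}$ that define twisted graded Hecke algebras form
a vector space. Its dimension is $d+\dim(\Wedge^2V)^G$, where $d$ counts the
conjugacy classes of elements $g$ that have $\codim V^g=2$ and satisfy
{\rm(\ref{eqn:det})}.
\end{cor}

\begin{proof}
Take dimensions in (\ref{eqn:P}). The spaces of invariants in a
representation of $G$ and in its dual have the same dimension.
\end{proof}

\begin{remark}
Relation (\ref{eqn:swap}) is the usual Koszul syzygy, and corresponds to the
overlap $x_jx_ix_k$ in a proof by the Diamond Lemma. In such a proof one
must know that every way of rewriting an element gives the same result. For
Lemma \ref{lem:pbw} it is enough to rewrite in one way, since only a
spanning set of $I$ is needed.
\end{remark}

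We illustrate both the classification and the count in a small case.

\begin{example}
(The Klein four-group; see \cite[Example 2.16]{W}.) Let $n=3$ and
$G=\{1,g_1,g_2,g_3\}$, where $g_i$ fixes $x_i$ and negates the other two
basis vectors. Choose $\alpha$ so that the $\overline g_i$ multiply like the
Pauli matrices. For $g=g_i$, both sides of (\ref{eqn:det}) are $1$ if
$h\in\{1,g_i\}$ and $-1$ otherwise. Since $(\Wedge^2V)^G=0$, the twisted
graded Hecke algebras are given by
$$
  [x_2,x_3]=c_1t\,\overline g_1,\qquad
  [x_3,x_1]=c_2t\,\overline g_2,\qquad
  [x_1,x_2]=c_3t\,\overline g_3,
$$
with $c_1,c_2,c_3\in\C$ arbitrary. The space $I_3$ is spanned by the
elements $x_kr_{ji}\overline g$ and $r_{ji}x_k\overline g$ with $j>i$, of
which there are $18$ for each $g$. Relation (\ref{eqn:swap}) shows that
$r_{32}x_1\overline g$ is redundant. The remaining $17$ correspond to the
$27-10$ unordered words of length three.
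\end{example}

\section{Deformations of crossed products}

We now identify the algebras of Section 2 among the deformations of
$R=S(V)\#_{\alpha}G$. A {\em deformation of $R$ over $\C[t]$} is an
associative $\C[t]$-bilinear product $*$ on $R[t]$ that reduces modulo $t$
to the product of $R$. Thus, for $y,z\in R$,
$$
  y*z=yz+\sum_{i\geq1}\mu_i(y,z)t^i ,
$$
where the maps $\mu_i:R\times R\to R$ are bilinear and the sum is finite.
The condition that $\deg\mu_i=-2i$ for all $i$ says exactly that $*$
respects our grading of $R[t]$. This reformulation is standard; see
\cite{BG} and the proof of \cite[Thm.\ 2.1]{SW1}.

\begin{thm}[{\cite[Thm.\ 3.2]{W}}]\label{thm:def}
Every twisted graded Hecke algebra is isomorphic, as a $\C[t]$-algebra, to a
deformation of $S(V)\#_{\alpha}G$ with $\deg\mu_i=-2i$ for all $i\geq1$.
Conversely, every such deformation is isomorphic to a twisted graded Hecke
algebra.
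\end{thm}

\begin{proof}
If $A$ is a twisted graded Hecke algebra, the ordered monomials give a
graded $\C[t]$-linear bijection $R[t]\to A$, which reduces modulo $t$ to the
algebra isomorphism $R=A/tA$. Transporting the product of $A$ to $R[t]$
gives the required deformation.

Conversely, let $D=(R[t],*)$ be a deformation that respects the grading.
Since $\deg t=2$, products of total degree at most one are the same in $D$
as in $R$. In particular $1*1=1$. The $\C[t]$-linear maps $y\mapsto y-1*y$
and $y\mapsto y-y*1$ are therefore idempotent with images in $tD$. Their
images then lie in $\bigcap_p t^pD=0$, so $1$ is the identity of $D$.

The $\C[t]$-algebra $F$ is generated by $V$ and the $\overline g$, subject
to $\overline 1=1$, $\overline g\,\overline h=\alpha(g,h)\overline{gh}$, and
$\overline g\,v=(g\cdot v)\overline g$. These relations have degree at most
one, so they hold in $D$. For $u,v\in V$, the grading also gives
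$$
  u*v-v*u=t\kappa(u,v),\quad\text{where }\
  \kappa(u,v)=\mu_1(u,v)-\mu_1(v,u)\in\C^{\alpha}G .
$$
We obtain a homomorphism $A_{\kappa}\to D$ of graded $\C[t]$-algebras. Modulo
$t$ it is the identity of $R$, so it is surjective by induction on degree.
Together with (\ref{eqn:upper}), this yields
$$
  \dim R[t]_m=\dim D_m\leq\dim(A_{\kappa})_m\leq\dim R[t]_m
$$
for all $m$. Both inequalities are equalities. The first shows that
$A_{\kappa}\to D$ is an isomorphism, and the second that $A_{\kappa}$ is a
twisted graded Hecke algebra.
\end{proof}

Combining the two sections, the deformations of $S(V)\#_{\alpha}G$ with
$\deg\mu_i=-2i$ are, up to isomorphism, the algebras $A_{\kappa}$ with
$\kappa$ in the space (\ref{eqn:P}).

\end{document}
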